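\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[T1]{fontenc}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{problem}[definition]{Problem}
\newtheorem{claim}[definition]{Claim}
\newenvironment{poc}{\begin{proof}[Proof of the claim]}{\end{proof}}
\setlist[enumerate]{label=\textup{(\alph*)}}

\newcommand{\C}[1]{\mathcal{#1}}
\newcommand{\Z}{\mathbb{Z}}
\def\ex{\mathrm{ex}}

\begin{document}
\title{\bf\Large Rational and irrational semidegree Tur\'an densities\\ of oriented graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{minimum semidegree} $\delta^0(G)$ of an oriented graph $G$ is the smallest of its in- and out-degrees. The \emph{semidegree Tur\'an density} $\kappa(F)$ of an oriented graph $F$ is the infimum of those $\alpha$ for which every sufficiently large oriented graph $G$ with $\delta^0(G)\ge \alpha |V(G)|$ contains~$F$.

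We show that every rational number in $[1/3,1/2]$ is the semidegree Tur\'an density of a single oriented graph, and that infinitely many irrational numbers are such densities too. Thus two basic consequences of the Erd\H{o}s--Stone--Simonovits Theorem, the jumping property and rationality, fail for oriented graphs. By contrast, the only densities below $1/4$ are $0$ and reciprocals of prime powers, although finite families attain every rational number in $[0,1/2]$.
\end{abstract}

\section{Introduction}

An \emph{oriented graph} $G$ is a directed graph with no loops and no cycles of length two. We write $|G|$ for its number of vertices, $\delta^+(G)$ and $\delta^-(G)$ for its minimum out- and in-degree, and $\delta^0(G)\coloneqq\min\{\delta^+(G),\delta^-(G)\}$ for its \emph{minimum semidegree}. Let $\C F$ be a family of oriented graphs, each having at least one arc. Let $\ex^0(n,\C F)$ be the largest minimum semidegree of an $n$-vertex oriented graph that has no subgraph in $\C F$. The \emph{semidegree Tur\'an density} of $\C F$ is
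\[
\kappa(\C F)\coloneqq\lim_{n\to\infty}\frac{\ex^0(n,\C F)}{n}\in\Big[0,\frac12\Big].
\]
The limit exists by random sampling (see Lemma~\ref{lem:sample}). We abbreviate $\kappa(\{F\})$ to $\kappa(F)$; this is the parameter denoted by $\kappa^0(F)$ in~\cite{AX,DHLMPT}.

The best studied case is that of the directed cycle $C_\ell$. The Caccetta--H\"aggkvist conjecture~\cite{CH} would give $\kappa(C_3)=1/3$, and even this consequence is open. For $\ell\ge4$, Grzesik and Volec~\cite[Theorem~1.4]{GV}, completing the work of Kelly, K\"uhn and Osthus~\cite{KKO}, proved that
\begin{equation}\label{eq:GV}
\kappa(C_\ell)=\frac1{q(\ell)},\qquad\text{where $q(\ell)$ is the least integer $q\ge3$ not dividing $\ell$.}
\end{equation}
They also treated the other orientations of cycles. The problem for a general oriented graph $F$ was raised by DeBiasio, Han, Lo, Molla, Piga and Treglown~\cite{DHLMPT} and by Araujo and Xiang~\cite[Question~1.4]{AX}. These papers and~\cite{CLWZ} give bounds for particular graphs, such as powers of cycles.

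Here we study which numbers can be the answer, that is, the set
\[
\C K\coloneqq\{\kappa(F)\colon \text{$F$ is an oriented graph}\}\subseteq[0,1/2].
\]
For undirected graphs, the Erd\H{o}s--Stone--Simonovits Theorem~\cite{ES66,ES46} shows that the corresponding set is $\{0,\frac12,\frac23,\dots\}$. In particular, it is well-ordered and consists of rationals. Whether these two properties survive is a standard question about any Tur\'an-type parameter, going back to the jumping conjecture of Erd\H{o}s for hypergraphs, which was disproved by Frankl and R\"odl~\cite{FR}. For the minimum codegree of hypergraphs, Mubayi and Zhao~\cite{MZ} showed that there are no jumps, and Gao, Pikhurko, Rong and Sun~\cite{GPRS} realized every rational in $[0,1)$ by a finite family. Denseness and irrationality results for single hypergraphs appear in~\cite{Dense,XY}.

As far as we know, both questions were open for oriented graphs: $\C K$ was not known to be dense in any interval, or to contain an irrational number. Our first theorem settles the former question.

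\begin{theorem}\label{thm:rational}
For every rational number $\alpha\in[1/3,1/2]$, there is an oriented graph $F$ with $\kappa(F)=\alpha$.
\end{theorem}

Our second theorem settles the latter.

\begin{theorem}\label{thm:irrational}
For every integer $k\ge24$, there is an oriented graph $F$ with
\[
\kappa(F)=\frac{3k-2-\sqrt{k^2+4k-4}}{4k-4}.
\]
\end{theorem}

These numbers are irrational because $(k+1)^2<k^2+4k-4<(k+2)^2$. The first of them is $(35-\sqrt{167})/46=0.4799\ldots$.

Theorem~\ref{thm:rational} extends to all of $[0,1/2]$ for finite families, but not for single graphs. Part~(b) of the next statement is a short deduction from~\eqref{eq:GV}.

\begin{proposition}\label{prop:small}
\leavevmode
\begin{enumerate}
\item Every rational number in $[0,1/2]$ equals $\kappa(\C F)$ for some finite family $\C F$.
\item We have $\C K\cap[0,1/4]=\{0\}\cup\{1/q\colon \text{$q\ge4$ is a prime power}\}$.
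\end{enumerate}
\end{proposition}

Call $\alpha$ a \emph{jump} if $\C K\cap(\alpha,\alpha+\varepsilon)=\varnothing$ for some $\varepsilon>0$. By the results above, every number in $(0,1/4)$ is a jump, while no number in $[1/3,1/2)$ is. Our methods do not cover the remaining range.

\begin{problem}
Determine $\C K\cap(1/4,1/3)$.
\end{problem}

In both theorems, we first construct a finite family with the required upper bound, and then obtain $F$ as a categorical product. Products were used to pass to a single forbidden hypergraph in~\cite{Dense}. The main task is to show that the product still does not embed into the extremal construction. For this we use winding numbers, in the tradition of the multiplicativity proofs for undirected graphs by El-Zahar and Sauer~\cite{EZS}, H\"aggkvist, Hell, Miller and Neumann-Lara~\cite{HHMN}, and Wrochna~\cite{Wr}.

\medskip\noindent\textbf{Organisation.} Section~\ref{sec:families} contains two standard lemmas and the construction of finite families with rational density. Section~\ref{sec:products} studies homomorphisms from products of dense oriented graphs. Theorem~\ref{thm:rational}, Theorem~\ref{thm:irrational} and Proposition~\ref{prop:small} are proved in Sections~\ref{sec:rational}, \ref{sec:irrational} and~\ref{sec:small}, respectively.

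Throughout, $u\to v$ means that $uv$ is an arc, and $N^+(u)$ and $N^-(u)$ are the out- and in-neighbourhood of $u$. We say that $G$ \emph{maps to} $T$ if there is a \emph{homomorphism} from $G$ to $T$, that is, a map $V(G)\to V(T)$ sending arcs to arcs. The \emph{product} $G_1\times\dots\times G_s$ has vertex set $V(G_1)\times\dots\times V(G_s)$, with $u\to v$ if and only if $u_i\to v_i$ for every $i$. It maps to each of its factors. For positive integers $a>2b$, the oriented graph $C_a^b$ has vertex set $\Z_a$ and arcs $i\to i+j$ for $1\le j\le b$.

\section{Finite families with rational density}\label{sec:families}

Let $G$ be an oriented graph and let $S\subseteq V(G)$ be non-empty. A vertex $v\in V(G)$ is \emph{$\eta$-typical for $S$} if
\[
\frac{|N^+(v)\cap S|}{|S|}\ge\frac{|N^+(v)|}{|G|}-\eta
\qquad\text{and}\qquad
\frac{|N^-(v)\cap S|}{|S|}\ge\frac{|N^-(v)|}{|G|}-\eta.
\]
We need the following variant of the sampling lemma of Mubayi and Zhao~\cite[Lemma~2.1]{MZ}.

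\begin{lemma}\label{lem:sample}
For all $\eta>0$ and $r\ge0$ there is $m_0=m_0(\eta,r)$ with the following property. Let $n\ge m\ge m_0$, let $G$ be an $n$-vertex oriented graph, and let $R,X\subseteq V(G)$ with $|R|\le r$. Then at least half of the $m$-sets $S\supseteq R$ satisfy both of the following.
\begin{enumerate}
\item All vertices of $S$, and all but at most $\eta n$ vertices of $G$, are $\eta$-typical for $S$.
\item $|S\cap X|/m\ge|X|/n-\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y,R'\subseteq V(G)$ with $|R'|\le r+1$. For a uniformly random $m$-set $S\supseteq R'$, the mean of $|S\cap Y|$ is at least $m|Y|/n-2(r+1)$. If $m$ is large, Hoeffding's inequality for sampling without replacement~\cite{Hoe} shows that $|S\cap Y|/m<|Y|/n-\eta$ has probability at most $p\coloneqq e^{-\eta^2m/2}$.

Now let $S\supseteq R$ be random. Then (b) fails with probability at most $p$. Each vertex $v$ is atypical with probability at most $2p$, and the same holds conditionally on $v\in S$. So the expected numbers of atypical vertices in $G$ and in $S$ are at most $2pn$ and $2pm$. The lemma follows from Markov's inequality.
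\end{proof}

The next lemma allows us to work with homomorphisms in place of subgraphs.

\begin{lemma}\label{lem:hom}
\leavevmode
\begin{enumerate}
\item If no member of $\C F$ maps to an oriented graph $T$, then $\kappa(\C F)\ge\delta^0(T)/|T|$.
\item If $F$ maps to every member of a non-empty finite family $\C H$, then $\kappa(F)\le\kappa(\C H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take blow-ups of $T$ with almost equal parts.

For (b), fix $\varepsilon>0$ and take $m\ge m_0(\varepsilon,0)$ with $\ex^0(m,\C H)<(\kappa(\C H)+\varepsilon)m$. Let $G$ have $n\to\infty$ vertices and $\delta^0(G)\ge(\kappa(\C H)+2\varepsilon)n$. By Lemma~\ref{lem:sample}, at least half of the $m$-sets span a member of $\C H$. So some $H\in\C H$ has $\Omega(n^h)$ copies in $G$, where $h\coloneqq|H|$. By averaging, there is a partition $(V_u)_{u\in V(H)}$ of $V(G)$ such that $\Omega(n^h)$ of these copies send each $u$ into $V_u$. Their vertex sets form an $h$-uniform hypergraph. By a theorem of Erd\H{o}s~\cite{Er}, every $h$-uniform hypergraph with $n\to\infty$ vertices and $\Omega(n^h)$ edges contains a complete $h$-partite hypergraph with parts of size $|F|$. This gives a blow-up of $H$ in $G$, which contains $F$.
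\end{proof}

The following lemma adapts the argument of Gao, Pikhurko, Rong and Sun~\cite[Section~2]{GPRS}. As in their proof, B\'ezout's identity forces a dense sample to meet all parts of a cyclic construction, and the sample is then extended by one vertex for every $a$-subset.

\begin{lemma}\label{lem:family}
Let $\alpha=b/a\in(0,1/2)$, where $a$ and $b$ are coprime positive integers. Then there is a non-empty finite family $\C H$ with $\kappa(\C H)=\alpha$ such that every $H\in\C H$ satisfies $\delta^0(H)\ge(\alpha-a^{-2})|H|$ and does not map to $C_a^b$.
\end{lemma}

\begin{proof}
Put $\eta\coloneqq a^{-2}$ and $m\coloneqq m_0(\eta,0)$, and take $M\ge\max\{m,\,m_0(\eta,m+\binom ma)\}$. Let $\C H$ consist of all $M$-vertex oriented graphs $H$ with $\delta^0(H)\ge(\alpha-\eta)M$ that do not map to $C_a^b$. By Lemma~\ref{lem:hom}(a), $\kappa(\C H)\ge\alpha$. It remains to show that every oriented graph $G$ on $n\ge M$ vertices with $\delta^0(G)>\alpha n$ contains a member of $\C H$. By Lemma~\ref{lem:sample}, there is an $m$-set $S_0$ with $\delta^0(G[S_0])\ge(\alpha-\eta)m$.

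\begin{claim}\label{cl:onto}
Every homomorphism from $G[S_0]$ to $C_a^b$ is surjective.
\end{claim}
\begin{poc}
Let $x_i$ be the proportion of $S_0$ sent to $i\in\Z_a$. Given $i$, take the least $t\ge0$ with $x_{i-t}>0$. The out-neighbours of a vertex sent to $i-t$ are all sent into $\{i+1,\dots,i+b\}$. Hence any $b$ cyclically consecutive numbers $x_j$ have sum at least $\alpha-\eta$.

Choose integers $y\in[1,a-1]$ and $z\ge0$ with $yb=za+1$. Summing over $y$ successive blocks of length $b$, starting at $i$, gives $z+x_i\ge y(\alpha-\eta)$. So $x_i\ge 1/a-y\eta>0$.
\end{poc}

For every $a$-set $A\subseteq S_0$, the out-degrees in $G$ of the vertices of $A$ sum to more than $bn$. So some vertex $v_A$ of $G$ has at least $b+1$ in-neighbours in $A$. By Lemma~\ref{lem:sample}, there is an $M$-set $S$, containing $S_0$ and all $v_A$, with $\delta^0(G[S])\ge(\alpha-\eta)M$.

Suppose that $G[S]$ maps to $C_a^b$. By Claim~\ref{cl:onto}, the map is injective on some $a$-set $A\subseteq S_0$. Then the image of $v_A$ has at least $b+1$ in-neighbours, which is impossible. Thus $G[S]\in\C H$.
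\end{proof}

\section{Products of dense oriented graphs}\label{sec:products}

\begin{definition}
For vertices $u,v$ of an oriented graph, not necessarily distinct, write $u\sim v$ if they have a common out-neighbour. Call them \emph{close}, and write $u\approx v$, if they have both a common out-neighbour and a common in-neighbour. We regard $\sim$ and $\approx$ as undirected graphs. An oriented graph $G$ is \emph{good} if $\delta^0(G)\ge1$, the graph $\sim$ is connected, and $G$ has a directed cycle in which any two consecutive vertices are close.
\end{definition}

\begin{lemma}\label{lem:structure}
Let $G$ be an $n$-vertex oriented graph with $\delta\coloneqq\delta^0(G)>n/3$. Then $G$ is strongly connected, and the following hold.
\begin{enumerate}
\item If $N^+(x)$ spans no directed cycle, then $x$ is close to one of its out-neighbours.
\item If every vertex is close to one of its out-neighbours, or if $\delta>2n/5$, then $G$ is good.
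\item If $\delta>11n/24$, then the graph $\approx$ is connected.
\end{enumerate}
\end{lemma}

\begin{proof}
A non-empty set that is closed under taking out-neighbours has more than $2\delta>n/2$ vertices, and the same holds for in-neighbours. So $G$ is strongly connected. Below we use that no three in- or out-neighbourhoods are pairwise disjoint.

(a) Take $z\in N^+(x)$ with $N^-(z)\cap N^+(x)=\varnothing$. Since $N^-(z)$ is disjoint from $N^+(x)$ and from $N^+(z)$, these two sets meet. Since $N^+(x)$ is disjoint from $N^-(z)$ and from $N^-(x)$, these two sets meet as well. So $x\approx z$.

(b) Suppose first that $\sim$ is disconnected. Then it has exactly two components $X_1$ and $X_2$, and the sets $Y_i\coloneqq\bigcup_{x\in X_i}N^+(x)$ partition $V(G)$.

If $x\in X_i$ has a close out-neighbour $z$, then $z\in Y_i$. A common in-neighbour of $x$ and $z$ therefore lies in $X_i$, and so $x\in Y_i$. If this holds for every vertex, then $X_i=Y_i$ for $i=1,2$. Both sets then have more than $n/2$ vertices, a contradiction.

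If instead $\delta>2n/5$, then each vertex has more than $3n/4$ neighbours. The sets $X_1\cap Y_2$ and $X_2\cap Y_1$ are independent, so each has fewer than $n/4$ vertices. As $|Y_i|\ge\delta$, both $X_1\cap Y_1$ and $X_2\cap Y_2$ are non-empty. No arc joins these two sets, so each of them also has fewer than $n/4$ vertices. But the four sets cover $V(G)$, a contradiction.

Next we find the cycle. If every vertex has a close out-neighbour, we follow such arcs until a vertex repeats. Otherwise $\delta>2n/5$, and some $x$ has no close out-neighbour. By (a), there is a directed cycle $Z$ in $N^+(x)$. Each $z\in V(Z)$ satisfies $z\sim x$, and therefore $N^-(z)\cap N^-(x)=\varnothing$. Suppose that $z,z'\in V(Z)$ have no common out-neighbour. Then any two cyclically consecutive sets among
\[
N^-(x),\quad N^-(z),\quad N^+(z),\quad N^+(z'),\quad N^-(z')
\]
are disjoint. Each vertex lies in at most two of them, which gives $5\delta\le2n$, a contradiction. Since $x$ is an in-neighbour of all vertices of $Z$, any two of them are close.

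(c) Put $t\coloneqq n-2\delta<n/12$. Fix $x$, and let $D$ be the set of vertices with no out-neighbour in $N^+(x)$. The set $D\cap N^+(x)$ is independent, so it has at most $t$ vertices. If $D'\coloneqq D\setminus N^+(x)$ is non-empty, then one of its vertices has at most $|D'|/2$ out-neighbours in $D'$. Hence $\delta\le n-|N^+(x)|-|D'|/2$, and $|D'|\le2t$. So at most $3t$ vertices have no common out-neighbour with $x$. By symmetry, at most $3t$ have no common in-neighbour with $x$. Thus every component of $\approx$ has at least $n-6t>n/2$ vertices.
\end{proof}

We now describe the targets of our homomorphisms. Let $T$ be obtained from $C_a^b$ by adding a loop at each vertex of a set $\Lambda\subseteq\Z_a$. Put $w\coloneqq b-1$ if $\Lambda=\varnothing$, and $w\coloneqq b$ otherwise. Note that $2w<a$.

For integers $s$ and $t$, write $s\Rightarrow t$ if $1\le t-s\le b$, or if $s=t$ and $s\bmod a\in\Lambda$. This implies that the residues of $s$ and $t$ form an arc of $T$. For any non-empty finite index set $J$,
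\begin{equation}\label{eq:max}
\text{if $s_j\Rightarrow t_j$ for all $j\in J$, then }\max_{j\in J} s_j\Rightarrow\max_{j\in J} t_j.
\end{equation}
Indeed, $0\le\max t_j-\max s_j\le b$. If the two maxima are equal, then $s_j=t_j$ for any $j$ maximizing $s_j$, so their common residue lies in $\Lambda$.

Let $f$ be a homomorphism from an oriented graph to $T$. For an arc $u\to v$, let $c(u,v)$ be the integer in $[0,b]$ congruent to $f(v)-f(u)$ modulo $a$. Any two values of $c$ differ by at most $w$. If $u$ and $v$ have a common out-neighbour $y$, or a common in-neighbour $x$, then $f(v)-f(u)$ is congruent to a unique integer $d(u,v)\in[-w,w]$, namely
\begin{equation}\label{eq:d}
d(u,v)=c(u,y)-c(v,y)\qquad\text{or}\qquad d(u,v)=c(x,v)-c(x,u),
\end{equation}
respectively. This has the following consequence.
\begin{itemize}
\item[$(*)$] If $u_0,u_1,\dots,u_\ell=u_0$ all share one out-neighbour, or all share one in-neighbour, then $\sum_{j<\ell}d(u_j,u_{j+1})=0$.
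\end{itemize}

The next proposition is our main tool.

\begin{proposition}\label{prop:product}
Let $T$ be as above, and let $G_1,\dots,G_s$ be good oriented graphs with $\delta^+(G_i)/|G_i|>\min\{w/a,\,2/5\}$ for every $i$. Put $P\coloneqq G_1\times\dots\times G_s$.
\begin{enumerate}
\item If $P$ maps to $T$, then some $G_i$ maps to $T$.
\item Suppose that, for every $i$, we have $\delta^0(G_i)>\frac{11}{24}|G_i|$ and every homomorphism from $G_i$ to $T$ is constant. Then every homomorphism from $P$ to $T$ is constant.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $s$, the case $s=1$ being trivial. Let $s\ge2$, and let $f$ be a homomorphism from $P$ to $T$. The graph $\sim$ is connected on any product of good oriented graphs, since we can change one coordinate at a time.

Write $P=G_i\times Q_i$, where $Q_i$ is the product of the other factors. For a closed walk $A=(u_0,\dots,u_\ell=u_0)$ in the graph $\sim$ of $G_i$, and for $x\in V(Q_i)$, put
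\[
\omega(A)\coloneqq\sum_{j<\ell}d\big((u_j,x),(u_{j+1},x)\big).
\]
This is a multiple of $a$. If $x\sim x'$, then the four vertices of $\{u_j,u_{j+1}\}\times\{x,x'\}$ share an out-neighbour. Applying $(*)$ to them and summing over $j$ shows that $x$ and $x'$ give the same value. So $\omega(A)$ does not depend on $x$. Call the index $i$ \emph{active} if $\omega(A)\ne0$ for some such $A$.

\begin{claim}\label{cl:active}
At most one index is active.
\end{claim}
\begin{poc}
Let $i$ be active, let $A$ be a shortest closed walk with $\omega(A)\neq0$, and let $\ell$ be its length. Suppose that three of $u_0,\dots,u_{\ell-1}$ share an out-neighbour. They cut $A$ into three segments, and closing each segment by one edge of $\sim$ gives three shorter closed walks. By $(*)$, their values sum to $\omega(A)$, contradicting minimality. Hence $\ell\,\delta^+(G_i)\le2|G_i|$. By the degree assumption, either $\ell w<2a$ or $\ell\le4$. As $2w<a$, we have $\ell w<2a$ in both cases.

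Now suppose that two indices are active, with shortest walks $A=(u_j)$ and $A'=(v_j)$ of lengths $\ell$ and $\ell'$. Extend the walks periodically, and orient them so that $\omega(A),\omega(A')\ge a$. Fix all other coordinates and consider the grid of vertices $(u_j,v_{j'})$ with $0\le j,j'\le\ell\ell'$. The four corners of each cell share an out-neighbour. By $(*)$, the sum of $d$ along the diagonal of the grid equals its sum along two sides. Therefore
\[
\ell\ell'w\ \ge\ \ell'\omega(A)+\ell\,\omega(A')\ \ge\ a(\ell+\ell').
\]
This contradicts $\ell w<2a$ and $\ell'w<2a$.
\end{poc}

Choose an index $i$ that is not active, and put $G\coloneqq G_i$ and $Q\coloneqq Q_i$. Since $\omega$ vanishes on all closed walks, for each $x\in V(Q)$ there is a function $\varphi_x\colon V(G)\to\Z$ such that
\[
\varphi_x(u)\equiv f(u,x)\pmod a,\qquad
\varphi_x(u')-\varphi_x(u)=d\big((u,x),(u',x)\big)\quad\text{whenever }u\sim u'.
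\]
For an arc $x\to y$ of $Q$ and a vertex $v$ of $G$, define
\[
\psi_{xy}(v)\coloneqq\varphi_x(u)+c\big((u,x),(v,y)\big),\qquad\text{where }u\in N^-(v).
\]
By~\eqref{eq:d}, this does not depend on the choice of $u$. We have $\psi_{xy}\equiv\varphi_y\pmod a$, and $\varphi_x(u)\Rightarrow\psi_{xy}(v)$ for every arc $u\to v$ of $G$.

If $v\approx v'$, then a common in-neighbour gives $|\psi_{xy}(v)-\psi_{xy}(v')|\le w$, and a common out-neighbour gives $|\varphi_y(v)-\varphi_y(v')|\le w$. The two differences are congruent modulo $a$ and $2w<a$, so they are equal. Thus
\begin{equation}\label{eq:const}
\text{$\psi_{xy}-\varphi_y$ is constant on each component of $\approx$, and its values are multiples of $a$.}
\end{equation}

(a) Let $Z$ be the vertex set of a directed cycle of $G$ whose consecutive vertices are close. Applying~\eqref{eq:max} to the arcs of this cycle gives $\max_Z\varphi_x\Rightarrow\max_Z\psi_{xy}$. By~\eqref{eq:const}, $\max_Z\psi_{xy}\equiv\max_Z\varphi_y\pmod a$. Hence $x\mapsto\max_Z\varphi_x\bmod a$ is a homomorphism from $Q$ to $T$, and we are done by induction.

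(b) By Lemma~\ref{lem:structure}(c), the graph $\approx$ is connected on $G$. Applying~\eqref{eq:max} to all arcs of $G$, we see as in (a) that $x\mapsto\max_{V(G)}\varphi_x\bmod a$ is a homomorphism from $Q$ to $T$. By induction it is constant. After adding a multiple of $a$ to each $\varphi_x$, we may assume that $\max\varphi_x$ is the same integer for all $x$.

The constant in~\eqref{eq:const} now equals $\max\psi_{xy}-\max\varphi_x\in[0,b]$, so it is zero. Hence the function $(u,x)\mapsto\varphi_x(u)$ increases along each arc of $P$ by the value of $c$ on that arc. All factors are strongly connected, so every arc of $P$ lies on a closed directed walk. As $c\ge0$, it follows that $c$ vanishes identically. Finally, $P$ is connected because its graph $\sim$ is. So $f$ is constant.
\end{proof}

\section{Proof of Theorem~\ref{thm:rational}}\label{sec:rational}

For $\alpha\le2/5$, Lemma~\ref{lem:structure} does not show that all members of our family are good. However, each exceptional member has a directed cycle in some out-neighbourhood, and we will replace all of them by one extra factor. For $L\ge3$, let the \emph{wheel} $W_L$ consist of a directed cycle $(z_j)_{j\in\Z_L}$ and a vertex $h$ with $h\to z_j$ for all $j$. No wheel maps to $C_a^b$, since the out-neighbourhoods of $C_a^b$ are acyclic.

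\begin{lemma}\label{lem:wheel}
Let $b/a\le2/5$, and let $Q$ be an oriented graph in which every vertex is close to one of its out-neighbours. If $W_L\times Q$ maps to $C_a^b$, then so does $Q$.
\end{lemma}

\begin{proof}
Let $f$ be a homomorphism from $W_L\times Q$ to $C_a^b$, and define $c$ and $d$ as in Section~\ref{sec:products}. Here $1\le c\le b$ and $|d|\le b-1$. The assumption on $Q$ implies that $\delta^0(Q)\ge1$.

For $x\in V(Q)$, the vertices $(z_j,x)$ with $j\in\Z_L$ share an in-neighbour. By $(*)$, there are integers $\varphi_x(j)\equiv f(z_j,x)\pmod a$ such that
\[
D_j(x)\coloneqq\varphi_x(j+1)-\varphi_x(j)=d\big((z_j,x),(z_{j+1},x)\big).
\]
For an arc $x\to y$ of $Q$, put
\[
c_j(x,y)\coloneqq c\big((z_j,x),(z_{j+1},y)\big)\qquad\text{and}\qquad
n_j(x,y)\coloneqq\varphi_y(j+1)-\varphi_x(j)-c_j(x,y).
\]
Each $n_j(x,y)$ is a multiple of $a$. If $n_j(x,y)$ is independent of $j$ for every arc $x\to y$, then~\eqref{eq:max} shows that $x\mapsto\max_j\varphi_x(j)\bmod a$ is the required homomorphism.

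So suppose, for a contradiction, that for some arc $x\to y$ and some $j\in\Z_L$ the quantity
\begin{equation}\label{eq:t}
t(x,y)\coloneqq n_j(x,y)-n_{j+1}(x,y)=D_j(x)-D_{j+1}(y)-c_j(x,y)+c_{j+1}(x,y)
\end{equation}
is at least $a$. We fix this $j$ and use~\eqref{eq:t} to define $t$ on all arcs of $Q$.

\begin{claim}\label{cl:t}
If $u\to v$ and $u'\to v'$ are arcs of $Q$ with $u\approx u'$, then $t(u,v)=t(u',v')$.
\end{claim}
\begin{poc}
The vertices $(h,u)$ and $(z_i,u)$ share the out-neighbour $(z_{i+1},v)$. So by~\eqref{eq:d},
\[
E_i(u)\coloneqq d\big((h,u),(z_i,u)\big)=c\big((h,u),(z_{i+1},v)\big)-c_i(u,v).
\]
Computing $D_{j+1}(v)$ from the common in-neighbour $(h,u)$ gives
\[
D_{j+1}(v)=\big(E_{j+1}(u)+c_{j+1}(u,v)\big)-\big(E_j(u)+c_j(u,v)\big).
\]
Hence $t(u,v)=D_j(u)+E_j(u)-E_{j+1}(u)$, and likewise for $t(u',v')$.

For $z\in V(W_L)$, put $d_z\coloneqq d((z,u),(z,u'))$. The vertices of $\{h,z_i\}\times\{u,u'\}$ share an out-neighbour, and those of $\{z_j,z_{j+1}\}\times\{u,u'\}$ share an in-neighbour. By $(*)$,
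\[
E_i(u')-E_i(u)=d_{z_i}-d_h\qquad\text{and}\qquad D_j(u')-D_j(u)=d_{z_{j+1}}-d_{z_j}.
\]
These differences cancel in $D_j+E_j-E_{j+1}$.
\end{poc}

Let $x'$ be a close out-neighbour of $x$, and let $x''$ be a common out-neighbour of $x$ and $x'$. By Claim~\ref{cl:t}, every arc $u\to v$ with $u\in\{x,x'\}$ has $t(u,v)\ge a$. By~\eqref{eq:t}, it satisfies
\begin{equation}\label{eq:gap}
D_j(u)-c_j(u,v)\ge a-2b+1.
\end{equation}
For the arc $x\to x'$, this gives $c_j(x,x')\le 3b-a-2$. On the other hand, the definitions yield
\[
c_j(x,x')\equiv c_j(x,x'')+\big(D_j(x')-c_j(x',x'')\big)\pmod a.
\]
By~\eqref{eq:gap}, the right-hand side is at least $a-2b+2$, and it is at most $2b-2$. Both sides therefore lie in $[1,a-1]$, so they are equal. We obtain $a-2b+2\le3b-a-2$, that is, $5b\ge2a+4$. This contradicts $b/a\le2/5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
We have $\kappa(C_4)=1/3$ by~\eqref{eq:GV}. Also $\kappa(W_3)=1/2$ by Lemma~\ref{lem:hom}(a), since $W_3$ does not map to $C_{2b+1}^b$ for any $b$.

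So let $\alpha=b/a\in(1/3,1/2)$ be in lowest terms, and let $\C H$ be given by Lemma~\ref{lem:family}. As $a\ge5$ and $\alpha-\frac13\ge\frac1{3a}$, every $H\in\C H$ satisfies
\[
\frac{\delta^0(H)}{|H|}\ge\alpha-\frac1{a^2}>\max\Big\{\frac13,\frac{b-1}{a}\Big\}.
\]
By Lemma~\ref{lem:hom}, it suffices to find an oriented graph $F$ that maps to every member of $\C H$ but not to $C_a^b$.

Suppose first that $\alpha>2/5$. Then $a\ge7$ and $\alpha-\frac25\ge\frac1{5a}>a^{-2}$. By Lemma~\ref{lem:structure}(b), all members of $\C H$ are good. Let $F$ be their product. By Proposition~\ref{prop:product}(a), $F$ does not map to $C_a^b$.

Suppose now that $\alpha\le2/5$. Let $\C H'$ consist of those members of $\C H$ in which no out-neighbourhood spans a directed cycle. Put $L\coloneqq(\max_{H\in\C H}|H|)!$, so that $W_L$ maps to every member of $\C H\setminus\C H'$. If $\C H'$ is empty, take $F\coloneqq W_L$. Otherwise, let $Q$ be the product of the members of $\C H'$, and take $F\coloneqq W_L\times Q$. Then $F$ maps to every member of $\C H$.

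By Lemma~\ref{lem:structure}(a), in each member of $\C H'$ every vertex is close to one of its out-neighbours. Hence these members are good, and $Q$ does not map to $C_a^b$ by Proposition~\ref{prop:product}(a). Choosing a close out-neighbour in each coordinate shows that $Q$ satisfies the assumption of Lemma~\ref{lem:wheel}. So $F$ does not map to $C_a^b$ either.
\end{proof}

\section{Proof of Theorem~\ref{thm:irrational}}\label{sec:irrational}

Fix $k\ge24$, and let $\alpha$ be the number in Theorem~\ref{thm:irrational}. It is the smaller root of $2(k-1)x^2-(3k-2)x+k-1$, and hence the unique solution in $[0,1/2)$ of
\begin{equation}\label{eq:alpha}
\frac1{1-2\alpha}=k-1+\frac1{1-\alpha}.
\end{equation}
Put $\beta\coloneqq1-2\alpha$, so that $1/\beta=k-1+2/(1+\beta)$. This gives $\beta<1/k$, and then $1/\beta>k+\frac12$. Fix $\gamma$ with
\[
\beta<\gamma<\frac1{k+1/2}.
\]
Let $K$ be obtained from $C_{2k}^{k-1}$ by adding loops at $0$ and $k$. The extremal construction will be a blow-up of $K$, iterated inside the two looped parts.

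Define the \emph{defect} of an oriented graph $G$ by
\[
\tau(G)\coloneqq1-\frac{\delta^+(G)+\delta^-(G)}{|G|}.
\]
Every vertex is non-adjacent to at most $\tau(G)|G|$ vertices, counting itself. As $\delta^\pm(G)\le|G|/2$, we have $\delta^0(G)\ge(1/2-\tau(G))|G|$. In particular,
\begin{equation}\label{eq:dense}
\tau(G)\le\gamma\quad\text{implies}\quad\delta^0(G)>\tfrac{11}{24}|G|.
\end{equation}

\begin{lemma}\label{lem:parts}
Let $G$ be an $n$-vertex oriented graph with $\tau(G)\le\gamma$. Let $g$ be a non-constant homomorphism from $G$ to $K$, and put $V_i\coloneqq g^{-1}(i)$.
\begin{enumerate}
\item Each of the $k+1$ sets $V_0$, $V_k$ and $V_i\cup V_{i+k}$ \textup{(}$1\le i<k$\textup{)} has more than $\gamma n/2$ vertices.
\item If $\tau(G)<\beta$, then $\tau(G[V_0])<\beta$ or $\tau(G[V_k])<\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\tau\coloneqq\tau(G)$ and $x_i\coloneqq|V_i|/n$. For $1\le i<k$, the set $V_i\cup V_{i+k}$ is independent, so $x_i+x_{i+k}\le\tau$. Hence $x_0+x_k\ge1-(k-1)\tau>\tau$.

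We first show that $V_0$ and $V_k$ are both non-empty. If not, we may assume by symmetry that $V_k=\varnothing$ and $x_0>\tau$. Since $G$ is strongly connected and $g$ is not constant, some arc leaves $V_0$. So there is a largest $j\in[1,k-1]$ with $V_j\ne\varnothing$. All out-neighbours of $V_j$ lie in $V_{k+1}\cup\dots\cup V_{2k-1}$. Take the least $j'\in[k+1,2k-1]$ with $V_{j'}\neq\varnothing$. All in-neighbours of $V_{j'}$ lie in $V_1\cup\dots\cup V_{k-1}$. Hence $\delta^+(G)+\delta^-(G)\le n-|V_0|$, that is, $x_0\le\tau$, a contradiction.

For $i\in\{0,k\}$, put $\tau_i\coloneqq\tau(G[V_i])$. Adding the inequalities
\[
\delta^+(G)\le\delta^+(G[V_i])+\sum_{j=1}^{k-1}|V_{i+j}|
\qquad\text{and}\qquad
\delta^-(G)\le\delta^-(G[V_i])+\sum_{j=1}^{k-1}|V_{i-j}|
\]
gives
\begin{equation}\label{eq:loop}
x_{i+k}+\tau_ix_i\le\tau.
\end{equation}
In particular, $x_0,x_k\le\tau$. So each of the $k+1$ sets in (a) has at most $\gamma n$ vertices. As they partition $V(G)$, each has at least $(1-k\gamma)n>\gamma n/2$ vertices.

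For (b), suppose that $\tau_0,\tau_k\ge\beta$. Adding the two instances of~\eqref{eq:loop} gives $(1+\beta)(x_0+x_k)\le2\tau$. Therefore
\[
1=\sum_{i\in\Z_{2k}}x_i\le\Big(k-1+\frac2{1+\beta}\Big)\tau=\frac\tau\beta,
\]
so $\tau\ge\beta$.
\end{proof}

The next lemma plays the role of Lemma~\ref{lem:family}.

\begin{lemma}\label{lem:witness}
There is $M$ such that every oriented graph $G$ with $\tau(G)<\beta$ has a subgraph $H$ with $|H|\le M$ and $\tau(H)\le\gamma$ for which every homomorphism from $H$ to $K$ is constant.
\end{lemma}

\begin{proof}
Put $\eta\coloneqq(\gamma-\beta)/2$, $m\coloneqq m_0(\eta,0)$ and $r\coloneqq m+(4k+2)(2k)^m$, and take $M\ge\max\{m,m_0(\eta,r)\}$. Replace $G$ by a smallest induced subgraph with defect less than $\beta$. By Lemma~\ref{lem:parts}(b), every homomorphism from $G$ to $K$ is now constant. If $n\coloneqq|G|\le M$, then we take $H\coloneqq G$. So assume that $n>M$.

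By Lemma~\ref{lem:sample}, there is an $m$-set $S_0$ such that the set $U$ of vertices that are $\eta$-typical for $S_0$ satisfies $S_0\subseteq U$ and $|U|\ge(1-\eta)n$. Say that a vertex $v$ \emph{sees} a set $X$ if $v$ has an in-neighbour and an out-neighbour in $X$, and is non-adjacent to at most $\gamma|X|$ vertices of $X$. Since $\beta+2\eta=\gamma$, both $G[S_0]$ and $G[U]$ have defect at most $\gamma$, every vertex of $U$ sees $S_0$, and every vertex of $G$ sees $U$.

Let $g$ be a homomorphism from $G[X]$ to $K$. Call $i\in\Z_{2k}$ \emph{$g$-admissible} for a vertex $v\in V(G)$ if $i\to g(u)$ for all $u\in N^+(v)\cap X$, and $g(u)\to i$ for all $u\in N^-(v)\cap X$.

\begin{claim}\label{cl:unique}
If $\tau(G[X])\le\gamma$, the map $g$ is not constant and $v$ sees $X$, then at most one value is $g$-admissible for $v$.
\end{claim}
\begin{poc}
Suppose that $i\ne i'$ are both admissible. They have a common out-neighbour in $K$, so $i'\ne i+k$. Consider the partition of $X$ into $k+1$ sets from Lemma~\ref{lem:parts}(a). As $i$ is admissible, $v$ has no neighbour in $g^{-1}(\{i,i+k\})$ if $i\notin\{0,k\}$, and none in $g^{-1}(i+k)$ if $i\in\{0,k\}$. The same applies to $i'$. So $v$ has no neighbour in two different sets of the partition. Together they have more than $\gamma|X|$ vertices, a contradiction.
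\end{poc}

\begin{claim}\label{cl:extend}
For every non-constant homomorphism $g$ from $G[S_0]$ to $K$, there is a set $R_g$ of at most $4k+2$ vertices such that $g$ does not extend to a homomorphism from $G[S_0\cup R_g]$ to~$K$.
\end{claim}
\begin{poc}
Suppose that $g$ can be extended to any $4k+2$ further vertices. By Claim~\ref{cl:unique}, each $u\in U$ has exactly one $g$-admissible value $g_1(u)$, and every extension of $g$ that is defined at $u$ takes this value there. Extending $g$ to the two ends of an arc shows that $g_1$ is a homomorphism from $G[U]$ to $K$. It extends $g$, so it is not constant.

Now let $v\in V(G)$. For each value that is not $g_1$-admissible for $v$, choose a neighbour of $v$ in $U$ which witnesses this. These neighbours form a set $A_v$ of size at most $2k$. Any extension of $g$ that is defined on $A_v\cup\{v\}$ agrees with $g_1$ on $A_v$, so its value at $v$ is $g_1$-admissible. By Claim~\ref{cl:unique}, there is exactly one such value; call it $g_2(v)$. For an arc $v\to v'$, extending $g$ to $A_v\cup A_{v'}\cup\{v,v'\}$ shows that $g_2(v)\to g_2(v')$. So $g_2$ is a homomorphism from $G$ to $K$. It extends $g$ and is therefore not constant, a contradiction.
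\end{poc}

The set $R\coloneqq S_0\cup\bigcup_gR_g$ has at most $r$ vertices. By Lemma~\ref{lem:sample} with $X=U$, there is an $M$-set $S\supseteq R$ such that $H\coloneqq G[S]$ has defect at most $\gamma$ and $|S\setminus U|\le2\eta M$.

Consider any homomorphism from $H$ to $K$. By Claim~\ref{cl:extend}, it takes a single value $i$ on $S_0$. No two distinct vertices of $K$ are joined in both directions. So any vertex with an in-neighbour and an out-neighbour of value $i$ has value $i$ itself. This applies first to all of $S\cap U$, and then to all of $S$, because $\delta^0(H)>2\eta M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irrational}]
Let $M$ be given by Lemma~\ref{lem:witness}. Let $\C H$ consist of all oriented graphs $H$ with $|H|\le M$ and $\tau(H)\le\gamma$ for which every homomorphism to $K$ is constant. If $\delta^0(G)>\alpha|G|$, then $\tau(G)<\beta$, so $G$ contains a member of $\C H$. Hence $\C H$ is non-empty and $\kappa(\C H)\le\alpha$.

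Let $F$ be the product of the members of $\C H$. By Lemma~\ref{lem:hom}(b), $\kappa(F)\le\alpha$. By~\eqref{eq:dense}, Lemma~\ref{lem:structure}(b) and Proposition~\ref{prop:product}(b), every homomorphism from $F$ to $K$ is constant.

For the lower bound, define rational numbers $\theta_j\in[0,1/2)$ by $\theta_0\coloneqq0$ and
\[
\frac1{1-2\theta_{j+1}}=k-1+\frac1{1-\theta_j}.
\]
This sequence is increasing and bounded away from $1/2$, so it tends to $\alpha$ by~\eqref{eq:alpha}. We construct oriented graphs $T_j$ with $\delta^0(T_j)\ge\theta_j|T_j|$, starting with a single vertex $T_0$.

Given $T_j$, put $y\coloneqq1/2-\theta_{j+1}$. Take a blow-up of $C_{2k}^{k-1}$ in which parts $0$ and $k$ have relative size $y/(1-\theta_j)$ and all other parts have relative size $y$. These sizes are rational and sum to $1$. Choosing the total number of vertices suitably, place a balanced blow-up of $T_j$ on each of the parts $0$ and $k$, and call the result $T_{j+1}$.

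Opposite parts have equal size. So a vertex in a part of relative size $x$ has $(1/2-x)|T_{j+1}|$ out-neighbours, and equally many in-neighbours, outside its part. In parts $0$ and $k$, it also has at least $\theta_jx|T_{j+1}|$ of each inside its part. In all cases, both of its degrees are at least $(1/2-y)|T_{j+1}|=\theta_{j+1}|T_{j+1}|$.

Contracting the parts maps $T_{j+1}$ to $K$. Hence any homomorphism from $F$ to $T_{j+1}$ has its image inside one part. As $F$ has an arc, this is part $0$ or $k$, and so $F$ maps to $T_j$. Since $F$ does not map to $T_0$, it maps to no $T_j$. By Lemma~\ref{lem:hom}(a), $\kappa(F)\ge\lim_j\theta_j=\alpha$.
\end{proof}

\section{Proof of Proposition~\ref{prop:small}}\label{sec:small}

For an oriented graph $F$, consider the difference between the numbers of forward and backward arcs on each cycle of its underlying graph. Let $p(F)$ be the greatest common divisor of these differences, with $p(F)\coloneqq0$ if none of them is non-zero. For $q\ge3$, the graph $F$ maps to $C_q$ if and only if $q$ divides $p(F)$, as one sees by defining the map along a spanning forest.

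\begin{proof}[Proof of Proposition~\ref{prop:small}]
Part (a) follows from Lemma~\ref{lem:family}, together with a single arc for the value $0$ and $W_3$ for the value $1/2$.

For (b), let $F$ be an oriented graph and put $p\coloneqq p(F)$. We apply Lemma~\ref{lem:hom} and~\eqref{eq:GV} in each of the following cases.
\begin{itemize}
\item If $p=0$, then $F$ maps to $C_{N!}$ for every $N\ge3$, so $\kappa(F)=0$.
\item If $1\le p\le3$, then $F$ does not map to $C_4$, so $\kappa(F)\ge1/4$.
\item If $p\ge4$, then $F$ maps to $C_p$ but not to $C_{q(p)}$, so $\kappa(F)=1/q(p)$.
\end{itemize}
The number $q(p)$ is a prime power. This is clear if $q(p)\le4$. Otherwise $4$ divides $p$, so $q(p)$ is the least positive integer not dividing $p$, and it cannot be a product of two smaller coprime integers. Conversely, for a prime power $q\ge4$ and $\ell\coloneqq\mathrm{lcm}(1,\dots,q-1)$, we have $\kappa(C_\ell)=1/q$.
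\end{proof}

\end{document}
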